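\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}\newcommand{\FF}{\mathbb F}
\newcommand{\Af}{\mathbb A_f}\newcommand{\bt}{\mathbf t}
\newcommand{\ur}{\mathrm{ur}}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}
\title{Counting commensurability classes of arithmetic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Up to conjugacy, a simple Lie group has finitely many arithmetic lattices of covolume at most $x$. We prove asymptotic formulas for the number of their commensurability classes, and for the number of maximal ones, over any fixed field of definition. For example, if $n\ge4$, the cusped arithmetic hyperbolic $n$-orbifolds of volume at most $x$ fall into $(C+o(1))\,x^{2/n}(\log x)^{2^{2/n}-1}$ commensurability classes. Poisson summation on the Galois cohomology of the center shows that a single Selmer group controls both the covolume of a maximal lattice and the number of lattices locally conjugate to it. We then compute this group for almost all lattices. We leave out type $E_6$, the triality forms, and the count of commensurability classes in type $A_r$ with $r$ even; these lead to open questions on class groups.
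\end{abstract}

\part{Introduction}
\section{Introduction}
\subsection{Historical background}

In 1981, Borel \cite{Bo81} computed the covolumes of the maximal arithmetic subgroups of $\mathrm{PGL}_2(\RR)$ and $\mathrm{PGL}_2(\CC)$, and deduced that only finitely many conjugacy classes lie below a given bound. Prasad's volume formula \cite{Pr} allowed Borel and Prasad \cite{BP} to extend this finiteness to general semisimple groups. Their theorem was made quantitative as follows.

\begin{thm}[Belolipetsky \cite{Bel}]
Let $H$ be a noncompact simple Lie group, not of type $A_1$. There are $A,B>0$ such that, for large $x$, the number of conjugacy classes of maximal non-uniform arithmetic lattices in $H$ of covolume less than $x$ lies between $x^A$ and $x^B$. For uniform lattices, the same holds with upper bound $x^{B_\eps(\log x)^\eps}$.
\end{thm}

Bounds of this kind are an input to the counts of all lattices in \cite{BGLS,BL}. Raimbault \cite{Ra} and Gelander and Levit \cite{GL} set them against the far larger number of commensurability classes of non-arithmetic hyperbolic manifolds. For a fixed field of definition, in dimensions $2$ and $3$, Linowitz, McReynolds, Pollack, and Thompson bound the number of arithmetic commensurability classes from above \cite{LMPT1}. They also find its order of magnitude when a class is measured by the covolume of the norm-one group of a maximal order \cite{LMPT2}. We know of no asymptotic formula in the literature for a group of absolute rank greater than $1$.

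The difficulty is that Prasad's formula applies to principal lattices, while a maximal lattice is the normalizer of a principal one. The index between the two is a global quantity, and so is the number of maximal lattices with given local behavior. In \cite{BP,Bel} such quantities are only estimated.

\subsection{Methods}

The proof has three steps.
\begin{itemize}
\item A global step expresses both quantities exactly, through one finite group $S$. We use Poitou--Tate duality in the form of a Poisson summation formula, as in O'Dorney \cite[\S8.3]{OD}. The description of normalizers and of maximality by Galois cohomology goes back to Rohlfs \cite{Ro} and \cite{BP}.
\item A local step finds the cheapest way for a lattice to have bad reduction at a prime.
\item An analytic step, using Wirsing's method \cite{Wi}, shows that almost every lattice has bad primes of this cheapest sort in every relevant Frobenius class. For such lattices we can compute $S$.
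\end{itemize}

\subsection{Results}

Throughout, $H$ is a connected noncompact simple Lie group with trivial center and a fixed Haar measure. Lattices and commensurability classes are counted up to conjugation in $H$. The \emph{covolume} of a commensurability class is the least covolume of its members.

\begin{thm}[\textbf{hyperbolic orbifolds}]\label{thm:hyp}
Let $n\ge4$. Consider one of the following families of arithmetic lattices in $\mathrm{SO}^\circ(n,1)$:
\begin{enumerate}
\item[(a)] the non-uniform ones;
\item[(b)] those defined over a given totally real field;
\item[(c)] those defined over any field of a given degree $d$, where $1\le d\le 2n-8$.
\end{enumerate}
If $n=7$, omit the triality lattices from \textup{(b)} and \textup{(c)}. Then there are $C,C'>0$ such that the numbers of commensurability classes and of maximal lattices of covolume at most $x$ are asymptotic, respectively, to
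\[
C\,x^{2/n}(\log x)^{2^{2/n}-1}\qquad\text{and}\qquad C'\,x^{2/n}(\log x)^{2^{1+2/n}-1}.
\]
\end{thm}

In general, write $H=\mathbf H(\KK)^\circ$, where $\KK=\RR$ or $\CC$ and $\mathbf H$ is absolutely simple and adjoint. Let $k$ be a number field, densely embedded in $\KK$, whose other archimedean places are real. A lattice is \emph{defined over $k$} if it is commensurable with $G(\mathcal O_k)$ for a $k$-structure $G$ on $\mathbf H$ that is compact at those other places. Every arithmetic lattice arises in this way. In type $D_4$ we always omit the triality forms.

Let $\mathcal C_k(x)$ and $\mathcal M_k(x)$ count the commensurability classes and the maximal lattices that are defined over $k$ and have covolume at most $x$.

\begin{thm}[\textbf{the count over a fixed field}]\label{thm:main}
In each case filled in below, the counting function is asymptotic to
\[
C\,x^{1/e}(\log x)^{\tau-1}
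\]
for some $C>0$. Here we read $A_1=B_1$, $C_2=B_2$, and $A_3=D_3$.
\[
\begin{array}{l|cc|cc}
 & \multicolumn{2}{c|}{\mathcal C_k(x)} & \multicolumn{2}{c}{\mathcal M_k(x)}\\
\text{type of }\mathbf H & e & \tau & e & \tau\\ \hline
A_r,\ r\text{ even} & & & r & 1/2\\
A_r,\ r\ge5\text{ odd} & r & 1/2 & r & 1/2\\
B_r,\ r\ge1 & r & 2^{1/e} & r & 2^{1+1/e}\\
C_r,\ r\ge3 & r\lceil r/2\rceil & 2^{1/e} & 2r-2 & 1\\
D_r,\ r\ge3 & r-\frac12 & 2^{1/e} & r-\frac12 & 2^{1+1/e}\\
E_7 & 27 & 2^{1/e} & 27 & 2^{1+1/e}\\
G_2,\ F_4,\ E_8 & & & 3,\ 8,\ 56 & 1
\end{array}
\]
\end{thm}

In the last row there is just one commensurability class over $k$. The remaining cases are not settled here; see Section \ref{sec:questions}.

If $\KK=\RR$, every non-uniform arithmetic lattice is defined over $\QQ$. So the next theorem involves no choice of field.

\begin{thm}[\textbf{non-uniform lattices}]\label{thm:nu}
Let $\KK=\RR$, and let $\mathbf H$ not be of type $A_1$. The formulas of Theorem \ref{thm:main} hold for the non-uniform arithmetic lattices in $H$, with the same $e$ and $\tau$ and suitable positive constants.
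\end{thm}

\subsection{Outline of the paper}
Part \ref{part:coho} contains the global step, Part \ref{part:local} the local step, and Part \ref{part:count} the count. We end with some questions.

\section{An example for the lay reader}

Up to conjugacy, the maximal lattices commensurable with $\mathrm{PSL}_2(\ZZ)$ are the normalizers of the groups $\Gamma_0(N)$ with $N$ squarefree. The corresponding surfaces have area
\[
\frac\pi3\prod_{p\mid N}\frac{p+1}2 .
\]
For instance, the area is at most $2\pi$ for $N=1,2,3,5,6,7,10,11,14,15$. Without the denominators $2$, the number of surfaces of area at most $x$ would grow linearly. With them, each prime acts as if it were half its size, so there seem to be twice as many primes, and the count grows like $x\log x$.

In dimension $n\ge4$, a bad prime multiplies the volume by about $\frac12p^{n/2}$. It therefore acts as if it were smaller by a factor of $2^{2/n}$. This is the source of the irrational exponents in Theorem \ref{thm:hyp}.

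\section{Notation}

For a finite place $v$ of $k$, let $q_v$ (or $q$) be its norm and $I_v$ its inertia group. If $M$ is a finite Galois module, $H^1_\ur(k_v,M)$ is the group of classes that vanish on $I_v$; it has the same order as $H^0(k_v,M)$. We write $X^\vee$ for a Pontryagin dual, $\Af$ for the finite adeles, and $D_k$ for the absolute discriminant. ``Type $A$'' means $A_r$ with $r\neq1,3$. Simple roots are numbered as in Bourbaki.

We treat the two counts together, calling them problem $(\mathcal C)$ and problem $(\mathcal M)$. We take $e,\tau$ from the table and put
\[
a=1/e,\qquad \Phi(x)=x^a(\log x)^{\tau-1}.
\]
Implied constants may depend on $H$, $k$, and $\eps$.

\part{Galois cohomology}\label{part:coho}
\section{Forms and local data}

\subsection{Forms}
Let $G$ be a $k$-structure as above. The commensurator of $G(\mathcal O_k)$ in $H$ is $G(k)^+=G(k)\cap H$, and the commensurability class determines the $k$-structure \cite{Bo66}, \cite[\S1]{BP}. So commensurability classes are $k$-structures up to conjugation by $H$. By real approximation, conjugation by $\mathbf H(\KK)$ gives the same classes.

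Galois acts on the Dynkin diagram of $\mathbf H$ through a character $\chi\in H^1(k,\ZZ/2)$, which is $0$ outside types $A$ and $D$. In type $D_4$ there are three diagram involutions to choose from. We treat each separately and add the results; the forms with $\chi=0$, which they share, will not contribute to the main term.

Let $G_\chi$ be the quasi-split adjoint group. Commensurability classes correspond to pairs $(\chi,\eta)$, with $\eta\in H^1(k,G_\chi)$, whose archimedean components are prescribed. Let $\pi\colon\tilde G\to G$ be the simply connected cover, $Z$ its kernel, and $M$ the Tate dual of $Z$. Thus $M$ is the weight lattice modulo the root lattice, with Galois acting through $\chi$.

\begin{prop}[{\cite[1.2, 2.6]{Ko86}, \cite[Theorem 6.22]{PR}}]\label{prop:forms}
There are natural maps $\inv_v\colon H^1(k_v,G_\chi)\to H^0(k_v,M)^\vee$, bijective for finite $v$. A family $(\eta_v)$, almost all trivial, comes from a global class if and only if $\sum_v\inv_v(\eta_v)$ vanishes on $H^0(k,M)$. The global class is then unique.
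\end{prop}

\subsection{Local data}
Let $v$ be finite, and put
\[
\Omega=(M^{I_v})^\vee,\qquad \Omega_v=H^1_\ur(k_v,M)^\vee .
\]
Then $\Omega_v$ is the group of Frobenius invariants in $\Omega$. The connecting map $\delta\colon G(k_v)\to H^1(k_v,Z)$ is onto, because $H^1(k_v,\tilde G)$ is trivial. The Tate pairing gives a surjection $H^1(k_v,Z)\to\Omega_v$. Up to sign, the composite $G(k_v)\to\Omega_v$ is the Kottwitz homomorphism \cite[\S7]{Ko97}, \cite[\S4.5]{Ka}.

We need the following facts from Bruhat--Tits theory \cite{Ti,HR}. Let $\Delta$ be the affine Dynkin diagram of $G$ over $k_v^\ur$.
\begin{itemize}
\item The group $\Omega$ acts faithfully on $\Delta$. Frobenius acts by $\sigma=\omega\sigma_0$, where $\sigma_0$ is its action for the quasi-split form and $\omega\in\Omega$ lifts $\inv_v(\eta_v)$.
\item The $\tilde G(k_v)$-orbits of facets in the building correspond to the nonempty $\sigma$-stable sets $J\subseteq\Delta$. The vertices of a facet correspond to the $\sigma$-orbits in $J$. The group $G(k_v)$ permutes these types through $\Omega_v$.
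\item The stabilizer of a facet in $\tilde G(k_v)$ is a parahoric subgroup, whose fixed set is the closed facet. Its reductive quotient has rank $|\Delta|-1$ and diagram $\Delta\setminus J$.
\end{itemize}

\begin{defn}
A \emph{local datum} is a triple $t=(\chi_v,\eta_v,J)$, with $J$ taken up to $\Omega_v$, such that the stabilizer $\Omega_t\subseteq\Omega_v$ of $J$ is transitive on the $\sigma$-orbits in $J$. If $\bar G_t$ is the reductive quotient, the \emph{cost} of $t$ is
\[
e(t)=\tfrac12(\dim G-\dim\bar G_t).
\]
We call $t$ \emph{good} if $e(t)=0$. A \emph{global datum} $\bt$ is a pair $(\chi,\eta)$ together with a local datum $t_v$ over $(\chi_v,\eta_v)$ for each finite $v$, almost all of them good.
\end{defn}

The good data are the hyperspecial vertices. There is exactly one for each unramified $\chi_v$, and it has trivial $\eta_v$ and $\Omega_t$.

\section{Poisson summation and covolumes}

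A \emph{family of type $\bt$} is a choice of a facet of type $t_v$ for each finite $v$, equal to the vertex fixed by $G(\mathcal O_v)$ for almost all $v$. Its stabilizer $\Lambda$ in $\tilde G(k)$ is a principal lattice. Prasad's formula \cite[Theorem 3.7]{Pr} says that $\Lambda$ has covolume
\[
c\,D_k^{\dim G/2}\prod_vE(t_v)
\]
in $\tilde G(\KK)$, where $c$ depends only on $H$ and $[k:\QQ]$. Here we have distributed among the places Prasad's factor $(N\mathfrak d_\chi)^{s/2}$, in which $\mathfrak d_\chi$ is the conductor and
\[
s=\tfrac12r(r+3)\ \ (A_r,\ r\text{ even}),\quad s=\tfrac12(r-1)(r+2)\ \ (A_r,\ r\text{ odd}),\quad s=2r-1\ \ (D_r).
\]
His own local factor is $q^{(\dim\bar G_t+d_v)/2}/|\bar G_t(\FF_q)|$, where $d_v$ is $\dim G$ or $\dim G-s$ according as $\chi_v$ is unramified or ramified. So for odd $q$ we have $E(t)=q^{e(t)+\dim\bar G_t}/|\bar G_t(\FF_q)|$. Put $\lambda(t)=E(t)/|\Omega_t|$. For odd $q$,
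\begin{equation}\label{eq:lambda}
\lambda(t)=\frac{q^{e(t)}}{|\Omega_t|}\bigl(1+O(q^{-1})\bigr),\qquad\text{and}\qquad \lambda(t)=1+O(q^{-2})\ \text{ if $t$ is good}.
\end{equation}

Let $L=\prod_vL_v$ be a product of subgroups $L_v\subseteq H^1(k_v,Z)$ over all places, with $L_v=H^1_\ur(k_v,Z)$ for almost all $v$. Let $L^\perp$ be the finite group of classes in $H^1(k,M)$ orthogonal to every $L_v$. For an adelic class $\xi$, Poisson summation for the coset $\xi+L$ reads
\begin{equation}\label{eq:Poisson}
\#\{\alpha\in H^1(k,Z):\alpha\in\xi+L\}
=\frac{|H^0(k,Z)|}{|H^0(k,M)|}\prod_v\frac{|L_v|}{|H^0(k_v,Z)|}\sum_{\beta\in L^\perp}\langle\xi,\beta\rangle .
\end{equation}
This combines the Poitou--Tate sequence with the Greenberg--Wiles formula \cite[8.6.10, 8.7.9]{NSW}; see \cite[\S8.3]{OD}.

\begin{defn}
Let $S_0\subseteq H^1(k,M)$ be the group of classes unramified at all finite places. It is paired with $\bigoplus_v\Omega_v$. For a global datum $\bt$, let
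\[
S(\bt)\subseteq S_0\qquad\text{and}\qquad Y(\bt)\subseteq\bigoplus_v\Omega_{t_v}
\]
be the two kernels of the pairing between $S_0$ and $\bigoplus_v\Omega_{t_v}$. We call $\bt$ \emph{maximal} if, for every $v$, the group $Y(\bt)$ is transitive on the vertices of a facet of type $t_v$.
\end{defn}

\begin{prop}[\textbf{a parametrization of maximal lattices}]\label{prop:param}
Let $\bt$ be a global datum, and $G$ its underlying group.
\begin{enumerate}
\item[(a)] The families of type $\bt$ form exactly $|S(\bt)|$ orbits under $G(k)^+$.
\item[(b)] The stabilizer $\Gamma\subseteq G(k)^+$ of any of them has covolume
\[
\vol(\bt)=c'\,D_k^{\dim G/2}\,\frac{|H^0(k,M)|}{|S(\bt)|}\prod_v\lambda(t_v),
\]
where $c'$ depends only on $H$ and $[k:\QQ]$.
\item[(c)] Taking stabilizers is a bijection from the families of maximal type to the maximal lattices in the commensurability class.
\end{enumerate}
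\end{prop}

\begin{proof}
Fix a family of type $\bt$, with stabilizer $K$ in $G(\Af)$. For finite $v$, let $L_v$ be the preimage of $\Omega_{t_v}$ in $H^1(k_v,Z)$, and for infinite $v$ let $L_v=0$. Then $\delta(K)=L$ and $L^\perp=S(\bt)$.

At an infinite place, $\ker\delta$ is the identity component of $G(k_v)$. By the Hasse principle for $\tilde G$, it follows that $\delta(G(k)^+)$ is the group of all classes that vanish at the infinite places. By strong approximation,
\begin{equation}\label{eq:SA}
\pi(\tilde G(\Af))\subseteq\pi(\tilde G(k))\,K'\qquad\text{for every open subgroup }K'\subseteq G(\Af).
\end{equation}

(a) The orbits are the double cosets $G(k)^+\backslash G(\Af)/K$. By \eqref{eq:SA}, the map $\delta$ identifies these with the quotient of $H^1(\Af,Z)$ by $L+\delta(G(k)^+)$. By \eqref{eq:Poisson}, this last subgroup is the annihilator of $S(\bt)$. Since $M$ is split by a cyclic extension, Chebotarev's theorem shows that no nonzero class in $H^1(k,M)$ vanishes at all finite places. So the quotient is dual to $S(\bt)$.

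(b) By \eqref{eq:SA}, $\delta$ maps $\Gamma$ onto the group of global classes lying in $L$, with kernel $\pi(\Lambda)$. For finite $v$, local duality and the local Euler characteristic formula give
\[
|L_v|=|\Omega_{t_v}|\,\frac{|H^1(k_v,Z)|}{|H^0(k_v,M)|}=|\Omega_{t_v}|\cdot|H^0(k_v,Z)|\cdot\bigl[\mathcal O_v:|M|\mathcal O_v\bigr].
\]
So \eqref{eq:Poisson} with $\xi=0$ gives
\[
[\Gamma:\pi(\Lambda)]=\frac{|M|^{[k:\QQ]}}{\prod_{v\mid\infty}|H^0(k_v,Z)|}\cdot\frac{|H^0(k,Z)|}{|H^0(k,M)|}\cdot|S(\bt)|\prod_v|\Omega_{t_v}|.
\]
The first factor depends only on $H$ and $[k:\QQ]$. Since $\Lambda$ contains $H^0(k,Z)$, the covolume of $\pi(\Lambda)$ is a fixed multiple of $|H^0(k,Z)|$ times that of $\Lambda$. Dividing by the index gives the formula.

(c) Apply \eqref{eq:Poisson} with each finite $L_v$ replaced by the kernel of its map to $\Omega_v$. It shows that the image of $\Gamma$ in $\bigoplus_v\Omega_{t_v}$ is $Y(\bt)$. Thus $\bt$ is maximal exactly when $\Gamma$ is transitive on the vertices of each facet.

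Suppose this holds. As $\Lambda$ is dense in each parahoric subgroup, the only fixed point of $\Gamma$ in each building is the barycenter of the facet. So $\Gamma$ determines the family. Any lattice containing $\Gamma$ lies in $G(k)^+$ and is bounded at every $v$, so it has a fixed point in each building. This must be the barycenter, so the lattice equals $\Gamma$.

Conversely, a maximal lattice stabilizes a facet in each building. Being finitely generated, it fixes the standard vertex for almost all $v$; choose that vertex there, and a stable facet of least dimension elsewhere. The lattice is transitive on the vertices of each chosen facet. By maximality it is the full stabilizer of this family.
\end{proof}

Two commensurable lattices that are conjugate in $H$ are conjugate in their commensurator. We conclude that
\begin{equation}\label{eq:counts}
\mathcal M_k(x)=\sum_{\substack{\bt\text{ maximal}\\ \vol(\bt)\le x}}|S(\bt)|,\qquad
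\mathcal C_k(x)=\#\Bigl\{(\chi,\eta):\min_{\bt\text{ over }(\chi,\eta)}\vol(\bt)\le x\Bigr\}.
\end{equation}

\part{The local step}\label{part:local}
\section{The cheapest local data}

In this section $q$ is odd. In problem $(\mathcal M)$, we call every local datum \emph{allowed}. In problem $(\mathcal C)$, a datum is allowed if no datum over the same $(\chi_v,\eta_v)$ costs less. An \emph{atom} is an allowed datum of least positive cost, the minimum being taken over all $(\chi_v,\eta_v)$.

\begin{lem}[\textbf{the atoms}]\label{lem:atoms}
Atoms have cost $e$, and they take one of three shapes.
\begin{enumerate}
\item[(I)] The facet is a vertex, $\Omega_t=0$, and $\chi_v$ is unramified. In type $A$, there is one atom if $\chi_v\ne0$ and none if $\chi_v=0$; its $\eta_v$ is nontrivial exactly when $r$ is odd. In problem $(\mathcal M)$ for types $C$, $G_2$, $F_4$, and $E_8$, there is one atom, and it is split.
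\item[(II)] $M=\ZZ/2$ and $\Omega_t=\Omega_v$. In problem $(\mathcal M)$ for types $B$ and $E_7$, there is one split atom and one nonsplit atom. In problem $(\mathcal C)$ for types $B$, $C$, and $E_7$, there is one atom, and it is nonsplit.
\item[(III)] The type is $D$. There is one atom for each ramified $\chi_v$. Its facet is a vertex, and its $\eta_v$ and $\Omega_t$ are trivial.
\end{enumerate}
\end{lem}

\begin{proof}
Enlarging $J$ strictly increases the cost. If $\chi_v$ is unramified, $2e(t)$ is the number of roots of $G$ minus the number of roots of $\Delta\setminus J$.

\emph{Type $A_r$.} Put $n=r+1$. If $\chi_v$ is ramified, the reductive quotient at a node of $\Delta$ has the root system of some $\mathrm{Sp}_{2i}\times\mathrm{SO}_{n-2i}$. So the cost is at least $s/2$, and $s/2>r$ because $r\ne3$.

Otherwise $\Delta$ is an $n$-cycle on which $\Omega$ acts by rotations. Singletons are good, and two nodes at distance $i$ cost $i(n-i)$. So the least positive cost is $r$, for an adjacent pair. Such a pair is not an orbit of rotations, so $\sigma$ must be a reflection, that is, $\chi_v\neq0$. For odd $n$, a reflection stabilizes exactly one adjacent pair, and $\Omega_v=0$. For even $n$, the reflection of the quasi-split form stabilizes none. That of the other form stabilizes two, which $\Omega_v=\ZZ/2$ exchanges.

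\emph{Type $B_r$.} For each of the two local forms, the data that are not good have root systems $D_j+B_{r-j}$ for $1\le j\le r$. All are stable under $\Omega$. The cost $j(2r+1-2j)$ is least exactly at $j=r$.

\emph{Type $C_r$.} Here $\Delta$ is a chain $0,\dots,r$, which $\Omega$ reverses. The sets $\{j,r-j\}$ with $0\le j\le r/2$ occur for both forms, and they are all the data of the nonsplit form. Their root systems have $4j^2+(r-2j)(r-2j-1)$ roots. This is strictly convex in $j$. Its maximum is attained only at $j=r/2$ if $r$ is even, and only at $j=0$ if $r$ is odd. The cost there is $r\lceil r/2\rceil$.

The split form also has the remaining singletons $\{j\}$, of cost $2j(r-j)$. The least positive value is $2r-2<r\lceil r/2\rceil$. It is attained at $j=1$ and $j=r-1$, which $\Omega_v$ exchanges.

\emph{Type $D_r$.} If $\chi_v$ is unramified and $t$ is not good, the root system lies in $A_{r-1}$ or in some $D_j+D_{r-j}$ with $0<j<r$. So the cost is at least $\min\{r(r-1)/2,\,2r-2\}>r-\frac12$.

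If $\chi_v$ is ramified, $\Delta$ is a chain $0,\dots,r-1$, which $\Omega=\ZZ/2$ reverses. The node $j$ has root system $B_j+B_{r-1-j}$ and cost $\frac12(2j+1)(2r-1-2j)$. The least value is $r-\frac12$, at the two ends. These are exchanged by $\Omega_v$, and they are fixed by $\sigma$ only for the quasi-split form.

\emph{Exceptional types.} In $E_7$, deleting the two special nodes leaves $E_6$, with $72$ of the $126$ roots. Deleting any other node leaves at most $62$. The pair of special nodes is an $\Omega$-orbit and occurs for both forms. In $G_2$, $F_4$, and $E_8$ we have $\Omega=0$, and the largest proper subsystems that occur are $A_2$, $B_4$, and $E_7+A_1$, each at one node.
\end{proof}

In shape (III), we regard the two atoms at a place as one; they have the same $\lambda$. Define the \emph{size} of an atom to be $\nu=\lambda^a$ in shapes (I) and (II), and $\nu=(\lambda/2)^a$ in shape (III). By \eqref{eq:lambda},
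\[
\nu=q/\gamma+O(1),\qquad \gamma=\begin{cases}1&\text{in shape (I)},\\2^a&\text{in shapes (II) and (III)}.\end{cases}
\]
Its \emph{weight} is $w=2$ for problem $(\mathcal M)$ in shape (III), and $w=1$ otherwise. Let $\rho$ be the average number of atoms per place. It is $1/2$ in type $A$ for a fixed global $\chi\ne0$, it is $2$ for problem $(\mathcal M)$ in types $B$ and $E_7$, and it is $1$ otherwise. In every case,
\[
\tau=w\gamma\rho .
\]

\part{Counting}\label{part:count}
\section{Configurations of atoms}

In type $A$, fix $\chi$. Discard the atoms at finitely many places, so that all remaining sizes are at least $2$. A \emph{configuration} $R$ is a finite set of atoms at distinct places. Its size $\nu(R)$ is the product of their sizes, and its weight is $w^{|R|}$. Let $W(y)$ be the total weight of the configurations of size at most $y$.

We will divide the atoms into finitely many \emph{kinds} $j$, in such a way that
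\begin{equation}\label{eq:kinds}
\#\{\text{atoms of kind $j$ with }q_v\le y\}=\rho_j\operatorname{li}y+O(y/\log^3y),\qquad\rho_j>0,\quad\sum_j\rho_j=\rho.
\end{equation}
A configuration is \emph{rich} if it has at least two atoms of each kind. Its \emph{parities} are the numbers of its atoms of each kind, modulo $2$.

\begin{lem}\label{lem:Wirsing}
\begin{enumerate}
\item[(a)] For $y\ge2$,
\[
W(y)\ll\frac y{\log y}\exp\Bigl(w\sum_{\nu(\alpha)\le y}\frac1{\nu(\alpha)}\Bigr),
\]
the sum being over atoms. The constant depends only on $H$ and $[k:\QQ]$.
\item[(b)] Assume \eqref{eq:kinds}. The rich configurations of size at most $y$ with any given parities have total weight $(C+o(1))\,y(\log y)^{\tau-1}$, where $C>0$. The configurations that are not rich have total weight $o(y(\log y)^{\tau-1})$.
\end{enumerate}
\end{lem}

\begin{proof}
For a vector $z=(z_j)$ with entries in $[-1,1]$, give an atom $\alpha$ of kind $j$ the weight $w_z(\alpha)=wz_j$, and extend multiplicatively. Put
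\[
W_z(y)=\sum_{\nu(R)\le y}w_z(R),\qquad V_z(y)=\sum_{\nu(R)\le y}\frac{w_z(R)}{\nu(R)},
\]
dropping the subscript when all $z_j=1$. Writing $\log\nu(R)$ as a sum over the atoms of $R$ gives
\begin{equation}\label{eq:Wirsing}
W_z(y)\log y=\sum_{\nu(R)\le y}w_z(R)\log\frac y{\nu(R)}
+\sum_{\nu(R)\le y}w_z(R)\sideset{}{'}\sum_{\nu(\alpha)\le y/\nu(R)}w_z(\alpha)\log\nu(\alpha),
\end{equation}
where the prime excludes the places used by $R$. By Chebyshev's bound, $W(y)\log y\ll yV(y)$. This proves (a).

Now assume \eqref{eq:kinds}, so that (a) gives $W(y)\ll y(\log2y)^{\tau-1}$. The first sum in \eqref{eq:Wirsing} is $\int_1^yW_z(u)\,du/u\ll y(\log y)^{\tau-1}$. Removing the prime changes the second sum by
\[
\ll\sum_{\alpha,\alpha'\text{ at the same place}}\log\nu(\alpha)\cdot W\Bigl(\frac y{\nu(\alpha)\nu(\alpha')}\Bigr)\ll y(\log y)^{\tau-1}.
\]
The inner sum then equals $\tau_zu+O(u/\log2u)$, where $u=y/\nu(R)$ and $\tau_z=w\gamma\sum_jz_j\rho_j$. Summed over dyadic ranges of $\nu(R)$, these errors total $O(y(\log y)^{\tau-1}\log\log y)$. Hence
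\begin{equation}\label{eq:WV}
W_z(y)\log y=\tau_z\,y\,V_z(y)+o(y\log^\tau y).
\end{equation}

Let $F_z(\theta)=\sum_Rw_z(R)\nu(R)^{-1-\theta}$, an Euler product over the places. As $\theta\to0^+$, the sum of $\nu(\alpha)^{-1-\theta}$ over the atoms of kind $j$ is $\gamma\rho_j\log(1/\theta)+c_j+o(1)$. Here we use \eqref{eq:kinds} and the fact that $(\gamma^\theta-1)\log\theta\to0$. So $F(\theta)\sim C_0\theta^{-\tau}$ with $C_0>0$, and $F_z(\theta)\ll\theta^{-\tau_z}$.

If some $z_j\ne1$, then $\tau_z<\tau$. The series $F$ and $F+F_z$ have nonnegative coefficients, so Karamata's Tauberian theorem applies to both. It gives $V(y)\sim C_1\log^\tau y$ with $C_1>0$, and $V_z(y)=o(\log^\tau y)$. By \eqref{eq:WV},
\[
W(y)\sim\tau C_1\,y(\log y)^{\tau-1},\qquad W_z(y)=o(W(y)).
\]
Taking $z_j=\pm1$ shows that the parities are equidistributed. Finally, the configurations with at most one atom of kind $j$ have weight at most $2W_z(y)$, where $z_j=\frac12$ and the other entries are $1$.
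\end{proof}

\section{A tail estimate}

Choose $q_0$, depending only on $H$ and $[k:\QQ]$, so large that at every place of norm greater than $q_0$:
\begin{itemize}
\item $q_v$ is odd and atoms have size at least $2$;
\item replacing $t_v$ by a cheaper datum over the same $(\chi_v,\eta_v)$ decreases $\vol(\bt)$.
\end{itemize}
The second condition can be met because the replacement divides $\lambda(t_v)$ by $\gg q_v^{1/2}$, while it changes $|S(\bt)|$ by a factor of at most $|M|$. Call these places \emph{large}. By \eqref{eq:counts}, we need only consider global data that are allowed at every large place, and from now on we do so. Give $\bt$ the weight $|S(\bt)|$ in problem $(\mathcal M)$, and the weight $1$ in problem $(\mathcal C)$.

We group the global data into \emph{blocks}. In type $A$ there is one block for each $\chi$. For this block, let $N$ be the product of the norms of the large places ramified in $\chi$, and let $h=|S_0|$. In the other types there is a single block, and $N=h=1$. A large place is \emph{exceptional} for $\bt$ if $t_v$ is neither good nor an atom and, in type $A$, $\chi_v$ is unramified.

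In type $D$, the module $M$ is $\ZZ/4$ with the involution $-1$, or $(\ZZ/2)^2$ with the factors exchanged. In both cases there is an exact sequence
\begin{equation}\label{eq:M}
0\to\ZZ/2\to M\to\ZZ/2\to0
\end{equation}
whose submodule is the fixed part of the involution, and whose connecting map sends $1$ to $\chi$. So the kernel of $S_0\to H^1(k,\ZZ/2)$ is $\Psi/\langle\chi\rangle$, where
\begin{equation}\label{eq:Psi}
\Psi=\bigl\{\psi\in H^1(k,\ZZ/2):\psi|_{I_v}\in\{0,\chi|_{I_v}\}\text{ for all finite }v\bigr\}.
\end{equation}

\begin{prop}\label{prop:tail}
Let $x\ge2$.
\begin{enumerate}
\item[(a)] The data in one block with $\vol(\bt)\le x$ have total weight
\[
\ll h^{1+a}N^{-as/2+\eps}\,\Phi(x).
\]
\item[(b)] For those with an exceptional place of norm greater than $Q$, the bound may be multiplied by $Q^{-a/4}$.
\item[(c)] For small $\eps$, the sum of $h^{1+a}N^{-as/2+\eps}$ over all blocks converges.
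\end{enumerate}
\end{prop}

\begin{proof}
In type $A$, let $\ell$ be the field cut out by $\chi$. Restriction to $\ell$ shows that
\begin{equation}\label{eq:h}
h\ll|\Cl(\ell)[r+1]|\ll N^{1/2+\eps}.
\end{equation}

Let $R$ be the configuration of atoms of $\bt$ at large places, and let $P$ be its set of exceptional places. Below, $B$ is a suitable constant. Within a block, $R$ and $P$ determine $\bt$ up to $O(N^\eps B^{|P|})$ choices. Indeed, there are boundedly many local data at each place, and $\eta$ is determined by its localizations. In type $D$, the large ramified places determine $\chi$ up to $O(1)$ choices.

Next, $|S(\bt)|\le|S_0|\ll h$ outside type $D$. In type $D$, \eqref{eq:M} and \eqref{eq:Psi} give $|S_0|\ll2^{|R|+|P|}$. So in all cases $\bt$ has weight $\ll hB^{|P|}w^{|R|}$. An exceptional datum costs at least $e+\frac12$, and a ramified datum of type $A$ costs at least $s/2$. So Proposition \ref{prop:param}(b) gives
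\[
\vol(\bt)^a\ge u\,\nu(R),\qquad\text{where}\quad u=\frac1B\Bigl(\frac{N^{s/2-\eps}}h\Bigr)^a\prod_{v\in P}\frac{q_v^{1+a/2}}B .
\]

For $y\ge3$ we have
\begin{equation}\label{eq:Mertens}
\sum_{\nu(\alpha)\le y}\frac1{\nu(\alpha)}\le\gamma\rho\log\log y+\eps\log N+O(1).
\end{equation}
Outside type $A$ this is Mertens's theorem for $k$. In type $A$ there are no atoms if $\chi=0$. If $\chi\ne0$, use Mertens's theorem for $q_v\le\exp(N^\eps)$, and the Siegel--Walfisz theorem for $\chi$ \cite{Go} beyond that point.

By Lemma \ref{lem:Wirsing}(a), it follows that $W(y)\ll N^\eps y(\log2y)^{\tau-1}$ for $y\ge1$. Of course $W(y)=0$ for $y<1$. Hence
\[
W(x^a/u)\ll N^\eps\,(u^{-1+\eps}+u^{-1-\eps})\,\Phi(x).
\]
Multiply by $hN^\eps B^{2|P|}$ and sum over $P$, using \eqref{eq:h} to absorb $h^\eps$. For small $\eps$, the sum is dominated by an Euler product $\prod_v\bigl(1+O(q_v^{-1-a/3})\bigr)$. This gives (a) and (b).

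Part (c) concerns type $A$, where $a=1/r$. It is enough to show that $\sum_{N\le X}h^{1+1/r}\ll X^b$ for some $b<s/2r$. There are $O(X^{1+\eps})$ blocks with $N\le X$, so \eqref{eq:h} suffices when $s>3r+1$. This covers $r=4$ and $r\ge6$.

For $r=2$ and $r=5$, the $2$-part of $M$ does not depend on $\chi$, so $h\ll|\Cl(\ell)[3]|$. By Datskovsky and Wright \cite{DW}, the sum of $|\Cl(\ell)[3]|$ over the quadratic extensions of $k$ with $D_\ell\le X$ is $O(X)$. For $r=5$, this and \eqref{eq:h} give $b=\frac{11}{10}+\eps<\frac75$. For $r=2$ we also use that $|\Cl(\ell)[3]|\ll X^{1/3+\eps}$ for all but $O(X^\eps)$ of these extensions \cite{LOTZ}. This gives $b=\frac76+\eps<\frac54$.
\end{proof}

\section{The main term}

\subsection{Rich data}
Fix a block, with $\chi\ne0$ in type $A$. Let $T$ consist of the infinite places and those of norm at most $Q$. Take $Q\ge\max\{q_0,N\}$ so large that the ring $\mathcal O_T$ of $T$-integers is principal. A datum with no exceptional place outside $T$ gives a tuple $t_T$ of local data in $T$, and a configuration $R$ outside $T$. There are finitely many possibilities for $t_T$.

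\begin{lem}\label{lem:rich}
The atoms outside $T$ can be divided into kinds satisfying \eqref{eq:kinds}, in such a way that the following holds for rich $R$.
\begin{enumerate}
\item[(a)] The pair $(t_T,R)$ comes from at most one datum $\bt$. Whether it does depends only on the local forms in $t_T$ and the parities of $R$.
\item[(b)] The tuple $t_T$ determines whether $\bt$ is maximal. It also determines $|H^0(k,M)|$, and the number $|S(\bt)|$ in shapes \textup{(I)} and \textup{(II)}, or $2^{-|R|}|S(\bt)|$ in shape \textup{(III)}.
\end{enumerate}
\end{lem}

\begin{proof}
In each case, \eqref{eq:kinds} will follow from Chebotarev's theorem.

\emph{Shape (I).} Take a single kind. The invariant of an atom is zero, except in type $A_r$ with $r$ odd, where it is the nontrivial character of $H^0(k,M)=\ZZ/2$. So Proposition \ref{prop:forms} gives (a). Outside $T$, all the groups $\Omega_{t_v}$ vanish and all facets are vertices. As $S_0$ is fixed, (b) follows.

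\emph{Shape (II).} Here $S_0$ is the group of quadratic characters unramified at all finite places. The generator of $\Omega_v$ acts on it by evaluation at Frobenius, giving $f_v\in S_0^\vee$. Let the kind of an atom record $f_v$ and whether it is split. Again (a) follows from Proposition \ref{prop:forms}.

If $R$ is rich, the $f_v$ at its places exhaust $S_0^\vee$, so $S(\bt)=0$. Moreover, given any $v$ with $\Omega_{t_v}\ne0$, there is a place $v'\ne v$ of $R$ with $f_{v'}=f_v$. The sum of the generators of $\Omega_v$ and $\Omega_{v'}$ lies in $Y(\bt)$. So $Y(\bt)$ maps onto every $\Omega_{t_v}$, and $\bt$ is maximal.

\emph{Shape (III).} Let $U=\mathcal O_T^\times/(\mathcal O_T^\times)^2$. For $v\notin T$, let $f_v\in U^\vee$ be the quadratic residue symbol, and take this as the kind of the atom at $v$. The idele class group is
\[
\Bigl(\prod_{v\in T}k_v^\times\times\prod_{v\notin T}\mathcal O_v^\times\Bigr)\Big/\mathcal O_T^\times .
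\]
So a quadratic character $\psi$ amounts to a tuple $(\psi_v)_{v\in T}$ and a finite set $R'$ of ramified places outside $T$, subject to
\begin{equation}\label{eq:CFT}
\sum_{v\in T}\psi_v|_U=\sum_{v\in R'}f_v .
\end{equation}
In particular, $(t_T,R)$ determines $\chi$, and the existence of $\chi$ is a condition on parities. As $R$ is nonempty, $\chi\ne0$, and $H^0(k,M)$ is the submodule in \eqref{eq:M}. The forms outside $T$ are quasi-split, so the existence of $\eta$ is a condition on the forms in $T$. This proves (a).

We claim that $S_0=\Psi/\langle\chi\rangle$. Let $\beta\in S_0$. Its image in $H^1(k,\ZZ/2)$ is unramified at all finite places, so it is the Kummer class of some $u\in U$. At a place $v$ of $R$, the class $\beta$ is represented by a cocycle with values in $M^{I_v}$, which is the submodule in \eqref{eq:M}. Hence $f_v(u)=0$. Since $R$ is rich, $u$ is trivial, which proves the claim.

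For $v\in T$, let $\Psi_v$ be the group of local characters permitted by \eqref{eq:Psi}; it depends only on $\chi_v$. By \eqref{eq:CFT} and richness, the map $\Psi\to\prod_{v\in T}\Psi_v$ is onto, with kernel of order $2^{|R|}/|U|$. The groups $\Omega_{t_v}$ vanish outside $T$, so the pairing of $\Psi$ with $\bigoplus_v\Omega_{t_v}$ factors through $\prod_{v\in T}\Psi_v$. Therefore $t_T$ determines $Y(\bt)$ and $2^{-|R|}|S(\bt)|$. The facets outside $T$ are vertices, so (b) follows.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Keep the block and $T$ fixed, and consider the data with no exceptional place outside $T$. They have weight $\ll w^{|R|}$ and satisfy $\vol(\bt)^a\gg\nu(R)$, with constants now depending on the block and on $Q$. So by Lemma \ref{lem:Wirsing}(b), those with $R$ not rich contribute $o(\Phi(x))$.

If $R$ is rich, then by Lemma \ref{lem:rich}, Proposition \ref{prop:param}(b), and \eqref{eq:lambda}, the weight of $\bt$ is $c_1(t_T)\,w^{|R|}$, and
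\[
\vol(\bt)^a=c_2(t_T)\,\nu(R)\,\bigl(1+O(1/Q)\bigr).
\]
The error comes from the good places outside $T$, and its constant is independent of $Q$. In problem $(\mathcal M)$, we sum over those $t_T$ that give maximal data. In problem $(\mathcal C)$, we sum over the local forms in $T$, and for each we use the least $c_2(t_T)$ over them.

Now apply Lemma \ref{lem:Wirsing}(b) to each choice of parities that occurs. We obtain a number $C_Q\ge0$ such that the upper and lower limits of our contribution, divided by $\Phi(x)$, are $C_Q(1+O(1/Q))$. By Proposition \ref{prop:tail}, $C_Q$ is bounded, and the rest of the block contributes $O(Q^{-a/4}\Phi(x))$. Letting $Q\to\infty$, we see that the contribution of the block, divided by $\Phi(x)$, has a limit.

For the block $\chi=0$ of type $A$ there are no atoms, so Proposition \ref{prop:tail}(b) shows that the limit is $0$. By parts (a) and (c) of that proposition, we may sum the limits over all blocks.

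It remains to show that the sum is positive. Choose $\chi$ with the prescribed archimedean components, nonzero in type $A$. By Proposition \ref{prop:forms} there is an $\eta$ with the prescribed archimedean components, since one finite place can balance the invariants. Enlarge $T$ to contain all places where $\eta$ is nontrivial. Let $t_T$ consist of the local forms of $(\chi,\eta)$, each with a vertex.

In shapes (I) and (II), every rich $R$ with even parities completes $t_T$ to a datum. In shape (III), so does every rich $R$ whose parities satisfy \eqref{eq:CFT}, and such parities exist. These data are maximal: in shapes (I) and (III) all their facets are vertices, and in shape (II) every rich datum is maximal. By Lemma \ref{lem:Wirsing}(b), they contribute $\gg\Phi(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nu}]
Take $k=\QQ$. The lattices are non-uniform exactly when $G$ is isotropic. By the Hasse principle for varieties of parabolic subgroups \cite[Satz 4.3.3]{Ha}, this happens exactly when some Galois orbit of simple roots is distinguished in the Tits index at every place. Quasi-split places impose no condition, and atoms of the same kind have the same index. So for rich $R$, isotropy depends only on the local forms in $T$. The preceding proof therefore gives the limit.

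For positivity, we must start from a form with a distinguished orbit that is also distinguished at the atoms, and that is stable under the diagram involution in types $A$ and $D$.
\begin{itemize}
\item In types $G_2$, $F_4$, and $E_8$, all $p$-adic forms are split.
\item In types $B_r$ $(r\ge2)$ and $E_7$, the root $\alpha_1$ is distinguished in every $p$-adic form and every noncompact real form. In type $C$, the same holds for $\alpha_2$.
\item In type $D$, the atoms are quasi-split. Start from an isotropic rational quadratic form or, for $\mathrm{SO}^*(2r)$, an isotropic skew-hermitian form over the rational Hamilton quaternions. Use the stabilizer of an isotropic line.
\item In type $A$, only the middle root can fail to be distinguished at an atom. For $\mathrm{SL}_n(\RR)$ and $\mathrm{SU}(p,q)$, start from an isotropic hermitian form over a real or an imaginary quadratic field, respectively. Then $\{\alpha_1,\alpha_r\}$ is distinguished. For $\mathrm{SL}_m(\mathbb H)$ with $m\ge3$, start from an isotropic hermitian form over the Hamilton quaternions extended to $\QQ(\sqrt2)$, with an involution of the second kind. Then $\{\alpha_2,\alpha_{r-1}\}$ is distinguished.\qedhere
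\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
The type is $B_{n/2}$ or $D_{(n+1)/2}$, and $e=n/2$ in both cases. So (b) follows from Theorem \ref{thm:main}, and (a) from Theorem \ref{thm:nu}. For $n=7$, the only distinguished root over $\RR$ is $\alpha_1$. Galois must fix it in any isotropic form, so no triality lattice is non-uniform.

For (c), we sum over $k$ by dominated convergence. Let us follow the dependence on $k$ in the proof of Proposition \ref{prop:tail}(a), with $[k:\QQ]=d$ fixed. Let $h_2\ll D_k^{1/2+\eps}$ be the number of quadratic characters unramified at all finite places. The field enters in four ways.
\begin{itemize}
\item The covolume contains the factor $D_k^{n(n+1)/4}$.
\item The large ramified places determine $\chi$ up to $O(h_2)$ choices.
\item The bound for $|S_0|$ is multiplied by at most $h_2^2$.
\item The right side of \eqref{eq:Mertens} grows by $O(\eps\log D_k)$. Indeed, $\sum_{q_v\le y}1/q_v\le\log\zeta_k(1+1/\log y)+O(1)$, and $\theta\zeta_k(1+\theta)\ll D_k^\eps$ for $0<\theta\le1$.
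\end{itemize}
So both counts over $k$ are
\[
\ll h_2^{3+4/n}D_k^{-(n+1)/2+\eps}\,\Phi(x)\ll D_k^{-n/2+1+2/n+\eps}\,\Phi(x).
\]
There are $O(X^{(d+2)/4})$ fields of degree $d$ with $D_k\le X$ \cite{Sch}. If $1\le d\le2n-8$, then $n\ge5$ and $(d+2)/4<n/2-1-2/n$. So the sum over $k$ converges.
\end{proof}

\part{Unanswered questions}
\section{The missing cases}\label{sec:questions}

Proposition \ref{prop:param} shows what stands in the way for the remaining types. Take type $E_6$ over $\QQ$, with $\chi$ of discriminant $D$. The quasi-split form then has least covolume comparable to $|D|^{13}/|\Cl(\QQ(\sqrt D))[3]|$. An asymptotic formula therefore calls for the distribution of $3$-torsion in class groups of quadratic fields. Commensurability classes of type $A_r$ with $r$ even lead in the same way to $(r+1)$-torsion, and triality forms lead to $2$-torsion in class groups of cubic fields.

One would also like to remove the restriction on the degree in Theorem \ref{thm:hyp}(c), and count all uniform arithmetic lattices at once. Even a polynomial upper bound is tied to the conjecture that the number of fields of all degrees with discriminant at most $X$ is polynomial in $X$ \cite{Bel}. Finally, we have neither evaluated the leading constants nor given error terms.

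\end{document}
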